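\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\title{Non-crossing $H$-graphs have bounded proper mixed-thinness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma showed that, for every multigraph $H$, non-crossing $H$-graphs have bounded proper mixed-thinness. Hence these graphs have bounded twin-width, and FO Model Checking is fixed-parameter tractable on them. We give a short proof of this theorem that uses only the definitions. For a multigraph with $m$ edges, it lowers their bound, which is of order $m^28^m$, to $4m^22^m$. We also give a separate, direct proof of their other structural theorem, that $H$-graphs are delineated when $H$ is a forest.
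\end{abstract}

\section{Introduction}

Many graph problems, among them \textsc{Independent Set} and \textsc{Dominating Set}, ask whether a graph satisfies a first-order sentence. The general question is known as FO Model Checking. By a theorem of Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, it is fixed-parameter tractable on graphs of bounded twin-width that come with a suitable contraction sequence. This note is about constructing such sequences for intersection graphs.

\medskip\noindent\textbf{Our Framework.}
Throughout, $H$ is a multigraph, so loops and parallel edges are allowed, and $\Vert H\Vert$ is its number of edges. We call a set of vertices \emph{connected} if it is empty or induces a connected subgraph. The first notion below is due to Bir\'o, Hujter and Tuza~\cite{BHT}, and the second to Chaplick~\cite{Cha}.

\begin{definition}
An \emph{$H$-representation} of a graph $G$ consists of a subdivision $H'$ of $H$ and connected sets $S_v\subseteq V(H')$, $v\in V(G)$, such that distinct vertices $u,v$ are adjacent exactly when $S_u$ meets $S_v$. It is \emph{non-crossing} if $S_u\setminus S_v$ is connected for all $u,v$. A graph with a (non-crossing) $H$-representation is a \emph{(non-crossing) $H$-graph}.
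\end{definition}

When $H$ is a single edge, these are the interval graphs and the proper interval graphs, respectively. Twin-width is unbounded on the former and bounded on the latter. Balab\'an, Hlin\v{e}n\'y and Jedelsk\'y~\cite{BHJ} generalized proper interval graphs by introducing proper mixed-thinness (see Section~\ref{s-pre}). They showed that a proper $k$-mixed-thin representation can be converted in polynomial time into a contraction sequence of width at most $9k$.

The main theorem of Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma~\cite{BBKMP} states that a non-crossing $H$-representation, with $m=\Vert H\Vert\ge1$, yields in polynomial time a proper $t$-mixed-thin representation with
\[
t=2^m(4^m-1)(m^2+1)+m .
\]

\medskip\noindent\textbf{Our Results.}
In Section~\ref{s-main} we give a short proof of this theorem. Our bound is smaller than $t$ for every $m\ge1$.

\begin{theorem}\label{t-main}
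Let $H$ be a multigraph with $m\ge1$ edges. Every non-crossing $H$-graph $G$ has proper mixed-thinness at most $4m^22^m$, and a representation attaining this bound can be computed in polynomial time from a non-crossing $H$-representation of $G$.
\end{theorem}

Together with the results of~\cite{BHJ,BKTW} quoted above, this gives the following.

\begin{corollary}
Non-crossing $H$-graphs have twin-width at most $36m^22^m$. Given a non-crossing $H$-representation, FO Model Checking is fixed-parameter tractable in $\Vert H\Vert$ plus the size of the sentence.
\end{corollary}

We keep two ideas from~\cite{BBKMP}, whose proof in turn adapts an argument for paths from~\cite{BHJ}. Vertices are grouped by a profile, and each group is split by comparing its members with one fixed member. The proof in~\cite{BBKMP} then orders the resulting classes by distinguishing eight cases, several with subcases. A second case analysis combines the orders of two classes, according to the number and kind of edges of $H$ on which they interact. That analysis relies on a lemma about proper circular-arc graphs and on a forbidden-pattern characterization from~\cite{BB}.

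Our new step is to record one number for each \emph{direction} of each edge of $H$, namely how far $S_v$ reaches in that direction. Every class is then ordered by sorting on the difference of two of these numbers. Moreover, non-adjacency between classes becomes a system of inequalities, so one merging rule handles all pairs of classes. Both case analyses and both auxiliary results disappear.

The second structural theorem of~\cite{BBKMP} concerns $H$-graphs that need not be non-crossing. A class is \emph{monadically independent} if all graphs can be obtained from its members by colouring vertices with a fixed number of colours and applying fixed first-order formulas. A class is \emph{delineated}~\cite{BCKKLT} if each of its hereditary subclasses has bounded twin-width exactly when it is not monadically independent. In Section~\ref{s-del} we reprove this theorem as well, including its algorithmic part.

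\begin{theorem}\label{t-del}
If $H$ is a forest, then the class of $H$-graphs is delineated. Moreover, from an $H$-representation of a graph of twin-width $\tau$ one can compute in polynomial time a contraction sequence whose width is bounded by a computable function of $H$ and $\tau$.
\end{theorem}

Geniet, Kim and Meijer~\cite{GKM} have since shown that circular-arc graphs are delineated, whereas $H$-graphs are not if $H$ is connected and has two cycles. Recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} proved that FO Model Checking is fixed-parameter tractable on every class that is not monadically independent. Their algorithm needs no representation, but their theorem does not give the width bounds considered here.

\section{Preliminaries}\label{s-pre}

\textbf{Basic terminology.}
The vertices of a subdivision of $H$ that do not belong to $H$ are \emph{internal}. Two disjoint vertex sets of $G$ are \emph{complete} to each other if all edges between them are present, \emph{anticomplete} if none is, and \emph{homogeneous} in either case.

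\medskip\noindent\textbf{Width parameters.}
A \emph{proper $k$-mixed-thin representation} of $G$ is a partition of $V(G)$ into at most $k$ classes, together with two objects for each unordered pair $A,B$ of classes, possibly equal. The first is a linear order $<_{AB}$ on $A\cup B$. The second is a set $E_{AB}$, which consists either of all edges or of all non-edges with one end in $A$ and the other in $B$. We require:
\begin{description}
\item[(AL)] on $A$, the order $<_{AB}$ is $<_{AA}$ or its reverse, and likewise on $B$;
\item[(CO)] if $u<_{AB}v<_{AB}w$, $uw\in E_{AB}$ and $u,v$ are in the same class, then $vw\in E_{AB}$;
\item[(SC)] if $u<_{AB}v<_{AB}w$, $uw\in E_{AB}$ and $v,w$ are in the same class, then $uv\in E_{AB}$.
\end{description}
The least possible $k$ is the \emph{proper mixed-thinness} of $G$. A homogeneous pair $A,B$ needs no attention, as we can take $E_{AB}=\varnothing$ and concatenate the two orders.

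In a partition of $V(G)$, the \emph{red degree} of a part is the number of other parts that are not homogeneous to it. A \emph{contraction sequence} leads from the partition into singletons to the partition with one part, merging two parts at a time. Its \emph{width} is the largest red degree that occurs. The \emph{twin-width} of $G$ is the least width of a contraction sequence.

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We begin with the rule for merging two orders.

\begin{lemma}\label{l-merge}
Let $A,B$ be disjoint, linearly ordered vertex sets of a graph. Suppose that functions $f_d\colon A\to\mathbb Z$ and $g_d\colon B\to\mathbb Z$, $d\in D$, satisfy the following.
\begin{enumerate}
\item[(i)] Vertices $a\in A$, $b\in B$ are non-adjacent if and only if $f_d(a)\le g_d(b)$ for all $d\in D$.
\item[(ii)] For each $d\in D$, the functions $f_d,g_d$ are both non-decreasing or both non-increasing.
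\end{enumerate}
Then the two orders extend to a linear order on $A\cup B$ that satisfies (CO) and (SC) when $E_{AB}$ is the set of non-edges.
\end{lemma}

\begin{proof}
Let $D^+$ be the set of indices for which both functions are non-decreasing. For $b\in B$, the vertices $a$ with $f_d(a)\le g_d(b)$ for all $d\in D^+$ form an initial segment of $A$, which can only grow as $b$ increases. Insert each $b$ just after its segment, keeping the order of $B$. Now $a<b$ exactly when the inequalities indexed by $D^+$ hold for $a,b$. In particular, every non-edge $ab$ has $a<b$.

Let $ab$ be a non-edge and let $a\le a'<b'\le b$, where $a'\in A$ and $b'\in B$. The inequalities indexed by $D^+$ hold for $a',b'$ because $a'<b'$. For every other $d$ we have
\[
f_d(a')\le f_d(a)\le g_d(b)\le g_d(b').
\]
So $a'b'$ is a non-edge. Taking $b'=b$ gives (CO), and taking $a'=a$ gives (SC).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
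Fix a non-crossing $H$-representation of $G$. The vertices $v$ for which $S_v$ is empty or is an isolated vertex of $H$ induce a disjoint union of cliques and have no other neighbours. They form one class, which we order clique by clique and equip with its edges. From now on we may assume that every $S_v$ is non-empty and that $H$ has no isolated vertex, so $|V(H)|\le2m$.

\medskip\noindent\textbf{Reaches and profiles.}
Each edge of $H$, including each loop, can be traversed in two directions. This gives $2m$ \emph{darts}; we write $\bar d$ for the reverse of the dart $d$. Let $P_d$ be the sequence of vertices of $H'$ along $d$, with both ends included, and let $n_d=n_{\bar d}$ be its number of terms. We define the \emph{reach} $r_d(v)$ and the \emph{profile} of a vertex $v$ as follows.
\begin{itemize}
\item Call $v$ \emph{long} if $S_v$ meets $V(H)$. Let $L_d(v)$ be the longest, possibly empty, initial segment of $P_d$ contained in $S_v$, and let $r_d(v)$ be its number of terms. As $S_v$ is connected, it is the union of the segments $L_d(v)$. The profile of $v$ is the connected subgraph of $H$ formed by the vertices in $S_v$ and the edges whose whole subdivision lies in $S_v$.
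\item Otherwise $v$ is \emph{short}, and $S_v$ is an interval of internal vertices of one edge $e$. If $d$ is a dart of $e$, let $r_d(v)$ be the position in $P_d$ of the last vertex of $S_v$. Thus $S_v$ occupies positions $n_d+1-r_{\bar d}(v),\dots,r_d(v)$ of $P_d$. For all other darts, let $r_d(v)=0$. The profile of $v$ is the label $e$, which we regard as different from every long profile.
\end{itemize}
A connected subgraph of $H$ is a single vertex or is determined by its edges. So there are at most $2m+2^m\le2^{m+1}$ long profiles, and at most $m$ short ones.

\begin{claim}\label{c-adj}
Suppose that $u,v$ have different profiles and that $S_u\cap S_v\cap V(H)=\varnothing$. Then $u,v$ are non-adjacent if and only if $r_d(u)+r_{\bar d}(v)\le n_d$ for every dart $d$.
\end{claim}

\begin{claimproof}
If $u,v$ are long, then $L_d(u)$ and $L_d(v)$ are never both non-empty. So $S_u$ meets $S_v$ exactly when some $L_d(u)$ overlaps $L_{\bar d}(v)$, that is, when $r_d(u)+r_{\bar d}(v)>n_d$. If just one of them is long, say $u$, then $L_d(u)$ meets $S_v$ exactly when $r_d(u)\ge n_d+1-r_{\bar d}(v)$. If both are short, then their sets lie in different edges, and each sum has a zero term.
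\end{claimproof}

The next claim is our only use of the non-crossing property.

\begin{claim}\label{c-one}
If $u,v$ have the same profile, then $r_d(u)>r_d(v)$ for at most one dart $d$.
\end{claim}

\begin{claimproof}
Suppose that there are two such darts, $d$ and $d'$. If $u,v$ are short, then $S_u$ extends beyond $S_v$ on both sides, so $S_u\setminus S_v$ is disconnected, a contradiction. If they are long, then the connected set $S_u\setminus S_v$ avoids $V(H)$, so it is an interval of internal vertices of one edge $e$. This interval meets both $L_d(u)$ and $L_{d'}(u)$. Hence $d,d'$ are the two darts of $e$, and the interval and the two segments together cover $P_d$. But then $e$ belongs to the common profile, and $r_d(u)=r_d(v)=n_d$, again a contradiction.
\end{claimproof}

\noindent\textbf{The classes and their orders.}
For each long profile that occurs, fix a vertex $z$ with that profile. By Claim~\ref{c-one}, applied in both directions, every $v$ with this profile has the same reaches as $z$ except on at most two darts. Assign to $v$ a pair of darts containing the exceptions. The vertices with the same long profile and the same pair form a class. The vertices with short profile $e$ form a single class, whose pair consists of the two darts of $e$. Including the class set aside at the start, the number of classes is at most
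\[
2^{m+1}\binom{2m}{2}+m+1\le4m^22^m .
\]

On a class with pair $\{d,d'\}$, all reaches other than $r_d,r_{d'}$ are constant. Sort the class by $r_d-r_{d'}$, breaking ties arbitrarily. If $u$ precedes $v$, then
\[
r_d(u)-r_d(v)\le r_{d'}(u)-r_{d'}(v).
\]
By Claim~\ref{c-one}, the two sides are neither both positive nor both negative. Therefore
\begin{equation}\label{e-mono}
r_d\text{ is non-decreasing and }r_{d'}\text{ is non-increasing on the class.}
\end{equation}

Within each class $A$, let $E_{AA}$ be the set of edges. A long class is a clique. In a short class, both ends of the intervals move monotonically in the same direction by~\eqref{e-mono}, so $u<v<w$ implies $S_u\cap S_w\subseteq S_v$. In both cases (CO) and (SC) hold.

\medskip\noindent\textbf{Two distinct classes.}
Let $A\ne B$ be classes. If they are long and their profiles share a vertex, then they are complete to each other. Otherwise their profiles differ and Claim~\ref{c-adj} applies. It gives condition~(i) of Lemma~\ref{l-merge} for the functions
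\[
f_d=r_d\ \text{ on }A,\qquad g_d=n_d-r_{\bar d}\ \text{ on }B .
\]
By~\eqref{e-mono}, each of the families $(f_d)$ and $(g_d)$ has one \emph{rising} index, whose function is non-decreasing, and one \emph{falling} index, whose function is non-increasing. Its other functions are constant. Reversing the order of $B$ exchanges the two roles in $(g_d)$. If the families have one of these indices in common, orient $B$ so that it plays the same role in both. A second common index then plays the remaining role in both. For every other index, $f_d$ or $g_d$ is constant. So condition~(ii) holds, and Lemma~\ref{l-merge} gives an order satisfying (AL), (CO) and (SC).

Finally, the reaches and profiles can be read off the representation, at most $|V(G)|$ classes are non-empty, and all orders are obtained by sorting and merging. The running time is therefore polynomial, even if $H$ is part of the input.
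\end{proof}

\section{The Proof of Theorem~\ref{t-del}}\label{s-del}

This section is independent of the previous one. The proof in~\cite{BBKMP} uses the characterization of twin-width by grid rank, and extracts an interval graph from a large rank division in order to apply a lemma of~\cite{BCKKLT}. We instead shorten the subdivision greedily and read off the contraction sequence. Greedy merging guided by the Marcus--Tardos theorem goes back to Guillemot and Marx~\cite{GM}. Finding an obstruction in a minimal representation comes from~\cite{BCKKLT}, and looking for grids among the ends of the sets is done for circular arcs in~\cite{GKM}.

A \emph{$K$-grid} in a $0/1$-matrix is a partition of the rows into $K$ intervals, and of the columns into $K$ intervals, such that each of the $K^2$ blocks contains a $1$.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{t-mt}
There is a computable function $\gamma$ such that every $n\times n$ $0/1$-matrix with more than $\gamma(K)n$ ones has a $K$-grid.
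\end{theorem}

The obstruction is the \emph{transversal pair} $T_k$ of~\cite{BCKKLT}, in the form used in~\cite{GKM}. It consists of distinct vertices $a_i,b_{ij},c_j$, $1\le i,j\le k$, where $b_{ij}$ is adjacent to $a_p$ exactly when $p\le i$, and to $c_q$ exactly when $q\le j$. All other adjacencies are arbitrary.

\begin{lemma}\label{l-greedy}
Let $H$ be a forest. There is a polynomial-time algorithm that turns an $H$-representation of $G$ into a contraction sequence. If $G$ contains no $T_k$, where $k\ge2$, then the width of this sequence is bounded by a computable function of $H$ and $k$.
\end{lemma}

\begin{proof}
Put $h=|V(H)|+\Vert H\Vert$ and $\gamma=\gamma(2hk)$. If every set containing an internal vertex $p$ also contains its neighbour $q$, then contracting $pq$ does not change $G$. After doing this exhaustively, we have:
\begin{description}
\item[(R)] for every internal vertex $p$ of $H'$ and every neighbour $q$ of $p$, some $S_v$ contains $p$ but not $q$.
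\end{description}

Let $F$ be obtained from $H'$ by contracting some edges whose ends are both internal. Each vertex of $F$ is a subpath of $H'$, and we call it \emph{fat} if this subpath has at least two vertices. The \emph{shadow} of $v$ is the set of vertices of $F$ that meet $S_v$. It is connected, so it is determined by its \emph{leaves}, the vertices with at most one neighbour in it. Two vertices of $F$, possibly equal, are \emph{linked} if they are leaves of a common shadow. The \emph{weight} of a vertex is the number of vertices linked to it.

\begin{claim}\label{c-weight}
The total weight is at most $\gamma|V(F)|$.
\end{claim}

\begin{claimproof}
List $V(F)$ in at most $h$ \emph{runs}, each being a single vertex of $H$ or the internal vertices of one edge of $H$ in path order. If the claim fails, then the matrix of links has a $2hk$-grid by Theorem~\ref{t-mt}. Either the first $hk$ row intervals precede the last $hk$ column intervals, or the same holds with rows and columns exchanged. Keep these two groups. In each group at most $h-1$ intervals meet more than one run, so some $k$ intervals lie in a single run. As $k\ge2$, that run consists of internal vertices. The two runs lie in the same tree of $F$, since some of their vertices are linked. We can therefore name the selected intervals so that they occur along a path $Q$ in the order
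\[
X_k,\dots,X_1,Y_1,\dots,Y_k,
\]
and for all $i,j$ the shadow of some vertex $b_{ij}$ has a leaf in $X_i$ and a leaf in $Y_j$. Now regard all these paths as paths of $H'$. Then $S_{b_{ij}}\cap Q$ is a subpath with one end in $X_i$ and the other in $Y_j$.

Let $p_i$ be the last vertex of $X_i$ on $Q$, and let $q_i$ be the next vertex of $Q$. By (R), some set $S_{a_i}$ contains $p_i$ but not $q_i$. If $i\le i'$, then $S_{b_{i'j}}$ contains $p_i$. If $i>i'$, then $S_{a_i}$ and $S_{b_{i'j}}$ lie on opposite sides of the edge $p_iq_i$ of the forest $H'$. So $a_i$ is adjacent to $b_{i'j}$ exactly when $i\le i'$. Choose the vertices $c_j$ symmetrically. The sets $S_{a_i}$ lie on one side of $p_1q_1$, the sets $S_{c_j}$ lie on the other, and the sets $S_{b_{ij}}$ meet both sides. Within each of these three groups, the intersections with $Q$ differ. Hence all chosen vertices are distinct and form a $T_k$, a contradiction.
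\end{claimproof}

Start with $F=H'$. While $|V(F)|\ge2h$, contract an edge with two internal ends whose total weight is least. There are at least $(|V(F)|-h)/2\ge|V(F)|/4$ disjoint edges with two internal ends, so this total is at most $4\gamma$ by Claim~\ref{c-weight}. Every leaf of a new shadow is the image of a leaf of the old one. Thus the new vertex has weight at most $4\gamma$, and no other weight increases. It follows that fat vertices always have weight at most $4\gamma$.

Let $\mathcal P_F$ be the partition of $V(G)$ by shadows, and let $A,B$ be non-homogeneous parts. Their shadows share a vertex $x$. If $x$ is not fat, or is not a leaf of the shadow of $A$, then the whole subpath $x$ lies in $S_u$ for every $u\in A$, so $A$ is complete to $B$. Hence $x$ is a fat leaf of both shadows. All leaves of both shadows are then among the at most $4\gamma$ vertices linked to $x$. Given $A$, this leaves at most $4\gamma$ choices for $x$, and then at most $2^{4\gamma}$ choices for $B$. So red degrees in $\mathcal P_F$ are at most $\Delta=4\gamma2^{4\gamma}$.

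It remains to join these partitions into a contraction sequence. We reach $\mathcal P_{H'}$ with red degree $0$ by merging vertices that have equal sets. Contracting an edge $xy$ of $F$ merges parts in groups of at most three, since shadows that become equal differ only in their non-empty intersections with $\{x,y\}$. Performing these merges one at a time keeps red degrees at most $3\Delta+2$. Once $|V(F)|<2h$, fewer than $4^h$ parts remain, and we merge them arbitrarily. The width is at most $\max\{3\Delta+2,4^h\}$. The algorithm does not use $k$ and runs in polynomial time.
\end{proof}

To bound $k$ in terms of twin-width, we adapt the lower bound for grid permutations in~\cite{GM}.

\begin{lemma}\label{l-lower}
A graph containing $T_{s^2}$, where $s\ge2$, has twin-width at least $s-2$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it contains at most one $a_i$, at most one $c_j$, and no $b_{ij},b_{i'j'}$ with $|i-i'|\ge s$ or $|j-j'|\ge s$. In a contraction sequence, consider the first partition with a part $Z$ that is not small. Then $Z$ is a union of two small sets, and all other parts are small. By symmetry, there are two cases. If $a_i,a_{i'}\in Z$ with $i<i'$, then each of the $s^2$ vertices $b_{ij}$ is adjacent to exactly one of the two, and a small set contains at most $s$ of these vertices. If $b_{ij},b_{i'j'}\in Z$ with $i+s\le i'$, then each of $a_{i+1},\dots,a_{i+s}$ is adjacent to exactly one of the two, and a small set contains at most one of these vertices. Either way, $Z$ has red degree at least $s-2$.
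\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-del}]
A class of bounded twin-width is not monadically independent~\cite[Theorem~8.1]{BKTW}. Conversely, a class of $H$-graphs of unbounded twin-width contains every $T_k$ by Lemma~\ref{l-greedy}. It is known that such a class is monadically independent~\cite{BCKKLT,GKM}, and we recall why. Colour the three groups of $T_k$. Among the vertices $a_p$ adjacent to $b_{ij}$, the vertex $a_i$ has the inclusion-minimal neighbourhood in the middle group. So $a_i$, and likewise $c_j$, is first-order definable from $b_{ij}$. Marking a subset of the middle group now encodes any bipartite graph, and incidence graphs encode all graphs.

Finally, a graph of twin-width $\tau$ contains no $T_{(\tau+3)^2}$ by Lemma~\ref{l-lower}, so Lemma~\ref{l-greedy} gives the algorithm.
\end{proof}

\section{Conclusions}

We have reproved the two structural theorems of~\cite{BBKMP} and improved the bound in the main one. That bound cannot be made polynomial in $m$. Indeed, take $H'=H=K_{3s}$ and the family of all $s$-element vertex sets. This family is non-crossing because every vertex set of a complete graph is connected. For distinct members $S,S'$ and $x\in S\setminus S'$, there are $\binom{2s-1}{s-1}\ge2^{s-1}$ members that contain $x$ and avoid $S'$. So the first merge of any contraction sequence creates red degree at least $2^{s-1}-1$. The twin-width, and hence the proper mixed-thinness, of this graph is therefore $2^{\Omega(\sqrt m)}$.

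\begin{open}
Do non-crossing $H$-graphs have proper mixed-thinness $2^{o(\Vert H\Vert)}$?
\end{open}

\end{document}
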